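\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bK}{{\mathbf{K}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\bN}{{\mathbf{N}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\bX}{{\mathbf{X}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\IBr}{{\operatorname{IBr}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\bJ}{{\bar J}}
\newcommand{\RNG}{{R_\bN^\bG}}
\newcommand{\sR}{{{}^*\!R}}
\newcommand{\tw}[1]{{}^{#1}\!}
\let\la=\lambda
\let\vhi=\varphi

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\newtheorem{corA}[thmA]{Corollary}
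\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Jordan decomposition and blocks]{Jordan decomposition and blocks:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Kessar and Malle: in a finite reductive
group with connected centre, and for any non-defining prime $\ell$, Jordan
decomposition sends the unipotent characters in an $\ell$-block of a
centraliser into one $\ell$-block. We compare central characters, and scalar
products over $\ell$-regular elements, on the two sides. No parametrisation of
non-unipotent blocks is needed. For a suitably normalised Jordan decomposition
the twin blocks in type $E_8$ do not occur.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}   \label{sec:intro}

Lusztig's Jordan decomposition labels the irreducible characters of a finite
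reductive group with connected centre by the unipotent characters of
centralisers of semisimple elements in the dual group. To use these labels in
modular representation theory at a non-defining prime $\ell$, one has to know
that they are compatible with $\ell$-blocks.

For classical groups this goes back to Fong and Srinivasan \cite{FS82,FS89}.
Unipotent blocks were treated for large, good and bad primes in turn by
Brou\'e--Malle--Michel \cite{BMM}, Cabanes--Enguehard \cite{CE94} and Enguehard
\cite{En00}, and general blocks at good primes in \cite{CE99,En13}. Building on
this work and on their parametrisation of blocks \cite{KM13,KM15}, Kessar and
Malle \cite[Thm~1]{KM23} obtained the result for all primes. We give a short
proof of their theorem, in the following form.

\begin{thmA}   \label{thm:main}
 Let $\bX$ be connected reductive in characteristic $p$, with $Z(\bX)$
 connected and $[\bX,\bX]$ simple and simply connected. Let $F$ be a Frobenius
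 map on $\bX$, $\bG\le\bX$ an $F$-stable Levi subgroup and $\ell\ne p$ a prime.
 Let $s\in\bG^{*F}$ be a semisimple $\ell'$-element and $t\in C_{\bG^*}(s)^F$
 an $\ell$-element. Then for every unipotent $\ell$-block $b$ of
 $C_{\bG^*}(st)^F$ there is a single $\ell$-block $\bJ_t^\bG(b)$ in
 $\cE_\ell(\bG^F,s)$ that contains the Jordan correspondents in
 $\cE(\bG^F,st)$ of all unipotent characters in $b$.
\end{thmA}

In \cite{KM23} the map $\bJ_t^\bG$ takes values in \emph{$t$-twin blocks},
which are blocks apart from certain unions of two blocks in type $E_8$. We use
the Jordan decomposition of Digne and Michel, normalised in two kinds of Lusztig
series of $E_8$ as in Lemma~\ref{lem:normal}, and then no such unions are
needed. Remark~\ref{rem:twins} shows how the statement with twins follows if the
normalisation is left open. The map $\bJ_t^\bG$ is determined by the property
in Theorem~\ref{thm:main}, and Proposition~\ref{prop:map} gives a direct rule
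for computing it.

As in \cite{KM23} there is a consequence for generalised Harish-Chandra series.
Write $e$ for the order of $q$ modulo $\ell$ (modulo $4$ if $\ell=2$), where $F$
defines an $\FF_q$-structure.

\begin{corA}   \label{cor:HC}
 For $\bG$ as above and $r\in\bG^{*F}$ semisimple, the Jordan correspondents of
 the members of a unipotent $e$-Harish-Chandra series of $C_{\bG^*}(r)^F$ lie in
 one $\ell$-block.
\end{corA}

The proof in \cite{KM23} locates each character in the list of all blocks of
$\bG^F$. At bad primes it examines the isolated series of the exceptional groups
in turn, partly by computer. Our argument does not need that list. It has four
steps.
\begin{enumerate}[(1)]
 \item A congruence for character degrees reduces the theorem to the case where
  $st$, and not merely $s$, is isolated.
 \item An identity between two scalar products settles the principal block of
  $C_{\bG^*}(st)^F$, for all types and all $\ell$ at once. In most of the
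  critical cases at bad primes there is no other unipotent block.
 \item If $\ell$ is good for the centraliser, Jordan decomposition preserves
  scalar products over $\ell$-regular elements in $\cE(\bG^F,s)$, and these
  detect blocks.
 \item Two non-central isolated centralisers remain, both in $E_8$. For them the
  congruences of step (1) can be solved by hand.
\end{enumerate}
The main result we quote is the commutation of Jordan decomposition with Lusztig
induction \cite[\S4.7]{GM20}. It is a statement in characteristic zero, and
\cite{KM23} rests on the same material. Nothing from \cite{KM13,KM15,KM23} or
\cite{CE99} is used.

Several of our tools have a history. Lemma~\ref{lem:ratio} is the mechanism
behind Brou\'e's perfect isometries \cite{Br90}. Scalar products over
$\ell$-regular elements are used to detect blocks throughout
\cite{CE94,En00,KM23}, and Proposition~\ref{prop:principal} extends a result of
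Hiss \cite{Hi90} on semisimple characters. Absolutely cuspidal class functions,
which appear in Proposition~\ref{prop:good}, are a standard device from the work
of Lusztig and of Digne and Michel. The method of Lemma~\ref{lem:normal},
recovering a virtual character from its norm and its uniform projection, is that
of \cite{FS89,DM90,GM20}.

Section~\ref{sec:general} collects the results we quote. Steps (1)--(3) are
carried out in Section~\ref{sec:compare} and step (4) in Section~\ref{sec:E8}.
In Section~\ref{sec:blocks} we prove Theorem~\ref{thm:main} and describe
$\bJ_t^\bG$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On Jordan decomposition and isolated elements}   \label{sec:general}

\subsection{Notation}
We keep $\bX,F,\bG,\ell$ as in Theorem~\ref{thm:main}; blocks are
$\ell$-blocks. The centres of $\bG$ and $\bG^*$ are connected, and so are the
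centralisers of semisimple elements of $\bG^*$. At most one simple component of
$\bG$ is not of type $A$. All Levi subgroups and tori are $F$-stable, and
$\bN\le\bG$, $\bN^*\le\bG^*$ denote dual Levi subgroups. A component is
\emph{classical} if it has type $A$, $B$, $C$ or $D$ and no power of $F$ induces
triality on it. We write $A_n(Q)$ for a finite group of linear type if $Q>0$ and
of unitary type if $Q<0$.

For a class function $\vhi$ on a finite group, $d^1\vhi$ agrees with $\vhi$ on
$\ell$-regular elements and is zero elsewhere. Now let $\bK$ be any connected
reductive group with Frobenius map $F$, and $\bL$ a Levi subgroup. The following
facts are standard \cite{DM20,GM20}. The map $R_\bL^\bK$ is transitive, preserves
Lusztig series, and commutes with the projection onto uniform functions. Both
$R_\bL^\bK$ and its adjoint $\sR_\bL^\bK$ commute with $d^1$. If $x\in\bL^F$ has
semisimple part $x_{\rm ss}$, then
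\begin{equation}   \label{eq:curtis}
 \vhi(x)=\sR_\bL^\bK(\vhi)(x)\qquad\text{whenever }C_\bK^\circ(x_{\rm ss})\le\bL.
\end{equation}
A class function and its uniform projection have the same value at $1$. A
\emph{unipotent function} is a linear combination of unipotent characters; in
type $A$ all of these are uniform. Finally, the Mackey formula for Lusztig
induction and restriction holds \cite{BM11,Ta18,Co26}. We need the last of these
references only for $E_8(2)$.

\subsection{Jordan decomposition}
Let $r\in\bG^{*F}$ be semisimple and $\bH=C_{\bG^*}(r)$. For
$\eta\in\cE(\bH^F,1)$ let $\Psi_r^\bG(\eta)$ be its Jordan correspondent in
$\cE(\bG^F,r)$ from \cite[Thm~7.1]{DM90}, multiplied by the usual sign
$\varepsilon_\bG\varepsilon_\bH$. Extended linearly, $\Psi_r^\bG$ is an isometry
with the following properties.
\begin{enumerate}[(J1)]
 \item $\Psi_r^\bG(R_\bT^\bH(1))=R_\bT^\bG(r)$ for all maximal tori
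  $\bT\le\bH$. Hence $\Psi_r^\bG$ commutes with uniform projection and
  multiplies all degrees by $\varepsilon_\bG\varepsilon_\bH|\bG^F:\bH^F|_{p'}$.
 \item $\Psi_{rz}^\bG=\hat z\,\Psi_r^\bG$ for $z\in Z(\bG^*)^F$, where $\hat z$
  is the linear character attached to $z$.
 \item $\Psi_r^\bG=\RNG\circ\Psi_r^\bN$ if $\bH\le\bN^*$.
 \item If $\bG$ is simply laced, $\Psi_1^\bG$ is induced by the isomorphism
  $\bG/Z(\bG)\cong\bG^*/Z(\bG^*)$.
\end{enumerate}
For (J4), note that the induced bijection has properties (i) and (ii) of
loc.~cit., which determine $\Psi_1^\bG$.

\subsection{Background on blocks}
We use the following results, with $\bK$ as above.
\begin{enumerate}[(B1)]
 \item For irreducible characters $\chi,\chi'$ of a finite group,
  $\langle d^1\chi,\chi'\rangle$ is zero if they lie in different blocks. It is
  non-zero if they lie in the same block and $\chi'$ has height zero (Brauer,
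  see \cite[Ch.~3]{Na98}).
 \item For a semisimple $\ell'$-element $s\in\bK^{*F}$, the union
  $\cE_\ell(\bK^F,s)$ of the series $\cE(\bK^F,su)$, for $\ell$-elements
  $u\in C_{\bK^*}(s)^F$, is a union of blocks \cite{BM89}.
 \item The partition of $\cE(\bK^F,1)$ into blocks depends only on the adjoint
  quotient of $\bK$. So it is a product over the $F$-orbits of components.
 \item All unipotent characters lie in the principal block in these cases:
  $\ell=2$ and all components are classical \cite[Thm~21.14]{CE04}; $\ell$ is
  odd and the type is $A_n(Q)$ with $\ell\mid Q-1$, or $A_1(q)$ with
  $\ell\mid q^2-1$ \cite{FS82}.
 \item If $\ell$ is good for $\bK$ and prime to $|Z(\bK):Z^\circ(\bK)|$, the
  unipotent characters form a basic set for the unipotent blocks \cite{Ge93}.
  So each unipotent block contains a unipotent character of height zero.
 \item For $\ell\le3$, each of $G_2(q)$ and $F_4(q)$ has at most one unipotent
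  block that is neither principal nor of defect zero \cite{En00}.
\end{enumerate}
To see (B3), restrict to the image in $\bK^F$ of the fixed points of the simply
connected cover of $[\bK,\bK]$. Unipotent characters stay irreducible. Two
unipotent blocks that cover the same block differ by a linear character
$\hat z$. By (B2), $z$ is an $\ell$-element, so the two blocks coincide.

\subsection{Isolated elements}
Recall that $r$ is \emph{isolated} if $\bH=C_{\bG^*}(r)$ lies in no proper Levi
subgroup of $\bG^*$. Such elements are classified by the extended Dynkin
diagram, see \cite{Bo05}. If $r$ is isolated, then it centralises all components
of type $A$, and $Z(\bH)=\langle r\rangle Z(\bG^*)$. Suppose $r$ has order $m>1$
modulo $Z(\bG^*)$. If $\bG$ has a component of type $B$, $C$ or $D$, then $m=2$
and all components of $\bH$ are classical; in type $D_4$ they are of type $A$.
For an exceptional component the possibilities are given in
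Table~\ref{tab:isol}. In that case $\bG$ has no further component, unless it is
of type $E_6A_1$.

\begin{table}[htbp]
\caption{Non-central isolated centralisers in exceptional types}   \label{tab:isol}
$$\begin{array}{|c|l|l|l|l|l|}
\hline
 & m=2& m=3& m=4& m=5& m=6\\
\hline\hline
 G_2& A_1^2& A_2& & & \\
 F_4& B_4,\ C_3A_1& A_2^2& A_3A_1& & \\
 E_6& A_5A_1& A_2^3& & & \\
 E_7& D_6A_1,\ A_7& A_5A_2& A_3^2A_1& & \\
 E_8& D_8,\ E_7A_1& A_8,\ E_6A_2& D_5A_3,\ A_7A_1& A_4^2& A_5A_2A_1\\
\hline
\end{array}$$
\end{table}

We call $r$ \emph{special} if $\bG$ has type $E_8$ and $\bH$ has type $E_7A_1$
or $E_6A_2$. For every other non-central isolated element, all components of
$\bH$ are classical.

\begin{lem}   \label{lem:l|m}
 Let $r$ be isolated and suppose that $\ell$ divides $m$. Then $\bH$ has a
 classical component, and for each such component all unipotent characters lie
 in the principal block.
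\end{lem}

\begin{proof}
The first claim is visible in the classification, and for $\ell=2$ the second is
(B4). If $\ell$ is odd, a classical component has type $A_1$ with $\ell=3$, which
is covered by (B4), or type $A_{n-1}$ with $\ell\mid n$. In the latter case the
extended Dynkin diagram shows that the $\ell$-part of its centre is not central
in $\bG^*$. So this $\ell$-part maps onto the subgroup of order $\ell$ in
$Z(\bH)/Z(\bG^*)$, on which $F$ acts trivially. Hence the rational type is
$A_{n-1}(Q)$ with $Q\equiv1\pmod\ell$, and (B4) applies again.
\end{proof}

\begin{lem}   \label{lem:span}
 Suppose that $\bG$ has an exceptional component and that $r$ is isolated and
 non-central. Then the unipotent functions on $\bH^F$ are spanned by those
 induced from proper Levi subgroups of $\bH$.
\end{lem}

\begin{proof}
This is clear if $\bH$ has a component of type $A$. Otherwise $[\bH,\bH]$ is
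split of type $B_4$ or $D_8$. Besides the principal series, $\bH^F$ then has one
unipotent Harish-Chandra series. It lies above a Levi subgroup of type $B_2$,
respectively $D_4$, whose relative Weyl group $W'$ has type $B_2$, respectively
$B_4$. So the unipotent functions orthogonal to all uniform ones form a space of
dimension $|\Irr(W')|$.

The classes of Levi subgroups $\bL_w$ of that type are indexed by the conjugacy
classes of $W'$. Each $\bL_w^F$ has type $B_2$, $D_4$ or $\tw2D_4$, so it has, up
to scalars, one unipotent function $f_w\ne0$ orthogonal to the uniform ones.
Lusztig restriction to proper Levi subgroups kills $f_w$, as these have type
$A$. Moreover $N_\bH(\bL_w)^F$ fixes $f_w$: it can only move unipotent
characters with degenerate symbols, and those are uniform. By the Mackey formula
the $R_{\bL_w}^\bH(f_w)$ are non-zero, mutually orthogonal, and orthogonal to
the uniform functions. So they span the space in question.
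\end{proof}

\begin{thm}[{\cite[\S4.7]{GM20}}]   \label{thm:commute}
 Suppose that $r$ is not special. Let $\bN^*$ be a Levi subgroup of $\bG^*$
 containing $r$, and $\bL=C_{\bN^*}(r)$. Then
 $\Psi_r^\bG\circ R_\bL^\bH=\RNG\circ\Psi_r^\bN$.
\end{thm}

\begin{proof}
This is \cite[Thm~4.7.2]{GM20} if all components of $\bG$ are classical, and
\cite[Thm~4.7.5]{GM20} if $\bG$ is simple. We reduce the other cases to these.
If $\bH$ lies in a proper Levi subgroup $\bM^*$, then (J3) and transitivity let
us replace $\bG^*,\bN^*$ by $\bM^*,\bM^*\cap\bN^*$. So let $r$ be isolated. If
$\bH$ has type $A$, use (J1). If $r$ is central and $\bG$ is simply laced, use
(J2) and (J4). Otherwise $\bG$ has type $G_2$, $F_4$ or $E_8$, or it has type
$E_7$ and $r$ is congruent modulo $Z(\bG^*)$ to the central involution of the
factor $A_1$ of $D_6A_1$. In all these cases $r\in[\bG^*,\bG^*]^FZ(\bG^*)^F$.
By (J2) and compatibility with central quotients \cite[Thm~7.1(vi)]{DM90}, we
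may then replace $\bG$ by the simple group $\bG/Z(\bG)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparing blocks}   \label{sec:compare}

From now on $s,t$ are as in Theorem~\ref{thm:main}, and we put
$$r=st,\qquad \bC=C_{\bG^*}(s),\qquad \bH=C_{\bG^*}(r)=C_\bC(t).$$
By (B2) it suffices to show that $\Psi_r^\bG$ sends unipotent characters in one
block of $\bH^F$ into one block of $\bG^F$.

\subsection{Reduction to isolated elements}
Let $B$ be a block of $\bG^F$ and $\vhi$ a virtual character with
$\vhi(1)\ne0$. Write $\vhi_B$ for the part of $\vhi$ in $B$, and set
$w_B(\vhi)=\vhi_B(1)/\vhi(1)$.

\begin{lem}   \label{lem:ratio}
 Let $\bN\le\bG$ be a Levi subgroup and $\mu\in\Irr(\bN^F)$. Then
 $w_B(\RNG(\mu))$ lies in $\ZZ_{(\ell)}$, and its residue modulo $\ell$ depends
 only on the block of $\mu$.
\end{lem}

\begin{proof}
The function $\sum_{\chi\in\Irr(B)}\chi(1)\chi$ equals
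$\sum_{\beta\in\IBr(B)}\Phi_\beta(1)\beta$, extended by zero, where $\Phi_\beta$
is the projective character belonging to $\beta$. Each $\Phi_\beta(1)$ is
divisible by $|\bG^F|_\ell$, and each $\beta$ is an integral combination of the
$d^1\chi$. So this function is $|\bG^F|\,d^1\gamma$ for some
$\gamma\in\ZZ_{(\ell)}\Irr(\bG^F)$. Since
$\RNG(\mu)(1)=\varepsilon_\bG\varepsilon_\bN|\bG^F:\bN^F|_{p'}\,\mu(1)$, we get
\begin{align*}
 w_B(\RNG(\mu))
 &=\frac{|\bG^F|\,\langle\mu,d^1\,\sR_\bN^\bG(\gamma)\rangle}{\RNG(\mu)(1)}\\
 &=\varepsilon_\bG\varepsilon_\bN|\bG^F:\bN^F|_p
   \sum_K\omega_\mu(K)\,\sR_\bN^\bG(\gamma)(x_K^{-1}).
\end{align*}
Here $K$ runs over the $\ell$-regular classes of $\bN^F$, $x_K\in K$, and
$\omega_\mu$ is the central character of $\mu$. The values of
$\sR_\bN^\bG(\gamma)\in\ZZ_{(\ell)}\Irr(\bN^F)$ are $\ell$-integral. The
$\omega_\mu(K)$ are algebraic integers, and their residues modulo a prime above
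$\ell$ depend only on the block of $\mu$.
\end{proof}

\begin{cor}   \label{cor:levi}
 If $\bH\le\bN^*$ and Theorem~$\ref{thm:main}$ holds for $\bN,s,t$, then it
 holds for $\bG,s,t$.
\end{cor}

\begin{proof}
Let $\eta,\eta'$ be unipotent characters in one block of $\bH^F$. Then
$\Psi_r^\bN(\eta)$ and $\Psi_r^\bN(\eta')$ lie in one block of $\bN^F$. By (J3)
and Lemma~\ref{lem:ratio},
$w_B(\Psi_r^\bG(\eta))\equiv w_B(\Psi_r^\bG(\eta'))\pmod\ell$ for every $B$.
Each side is $1$ or $0$ according as the character lies in $B$ or not.
\end{proof}

\subsection{The principal block}

\begin{prop}   \label{prop:principal}
 For all $\eta\in\cE(\bH^F,1)$ we have
 $$\big\langle d^1\Psi_r^\bG(\eta),\Psi_s^\bG(1_\bC)\big\rangle
   =\langle d^1\eta,1_\bH\rangle.$$
 In particular, $\Psi_r^\bG$ sends the unipotent characters in the principal
 block of $\bH^F$ into the block of the semisimple character
 $\pm\Psi_s^\bG(1_\bC)$.
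\end{prop}

\begin{proof}
The uniform projection of $\eta$ is $\sum_\bT c_\bT R_\bT^\bH(1)$ for certain
scalars $c_\bT$, where $\bT$ runs over the maximal tori of $\bH$. By (J1), that
of $\Psi_r^\bG(\eta)$ is $\sum_\bT c_\bT R_\bT^\bG(st)$. The functions $1_\bH$
and $\Psi_s^\bG(1_\bC)$ are uniform, and $d^1$ is self-adjoint and preserves
uniform functions. So both scalar products can be computed from these
projections. Now
$$d^1R_\bT^\bG(st)=\frac1{|\bT^F|_\ell}\sum_{u\in\bT^F_\ell}R_\bT^\bG(su).$$
Only the term $u=1$ involves $\cE(\bG^F,s)$, and
$\langle R_\bT^\bG(s),\Psi_s^\bG(1_\bC)\rangle=\langle R_\bT^\bC(1),1_\bC\rangle=1$.
Thus the left hand side is $\sum_\bT c_\bT/|\bT^F|_\ell$. The same computation
in $\bH$ gives this value for the right hand side. The last claim follows from
(B1), as $1_\bH$ has height zero.
\end{proof}

\subsection{Primes that are good for the centraliser}
For $\vhi$ in the span of $\cE(\bG^F,s)$, let $\sigma_\bG(\vhi)$ be the
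orthogonal projection of $d^1\vhi$ onto that span. Define $\sigma_\bC$ on the
span of $\cE(\bC^F,1)$ in the same way. If $s\in\bN^*$, then
$\sigma_\bG\circ\RNG=\RNG\circ\sigma_\bN$. Indeed, $d^1$ maps $\cE(\bN^F,s)$
into the span of $\cE_\ell(\bN^F,s)$, and $su$ is not conjugate to $s$ for an
$\ell$-element $u\ne1$ commuting with $s$. The same applies to $\sigma_\bC$.

The characters in $\cE(\bG^F,s)$ are trivial on $Z(\bG)^F_\ell$. Therefore
\begin{equation}   \label{eq:eigen}
 \sigma_\bG(\vhi)=\vhi/|Z(\bG)^F|_\ell\quad
 \text{if $\vhi$ vanishes on all elements with non-central $\ell$-part,}
\end{equation}
and likewise for $\sigma_\bC$.

\begin{prop}   \label{prop:good}
 If $s$ is not special and $\ell$ is good for $\bC$, then
 $\sigma_\bG\circ\Psi_s^\bG=\Psi_s^\bG\circ\sigma_\bC$.
\end{prop}

\begin{proof}
We use induction on $\dim\bG$. By Theorem~\ref{thm:commute}, the two sides agree
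on all functions induced from $C_{\bN^*}(s)$, where $\bN^*<\bG^*$ is a proper
Levi subgroup containing $s$. So we may assume that $s$ is isolated. The groups
$C_{\bN^*}(s)$ are then exactly the proper Levi subgroups $\bL$ of $\bC$, as one
sees by taking $\bN^*=C_{\bG^*}(Z^\circ(\bL))$. It remains to consider a
unipotent function $f\ne0$ with $\sR_\bL^\bC(f)=0$ for all such $\bL$. Put
$\vhi=\Psi_s^\bG(f)$. By Theorem~\ref{thm:commute} and adjunction,
$\sR_\bN^\bG(\vhi)=0$ for all proper Levi subgroups $\bN$ of $\bG$.

We claim that $\ell$ is good for $\bG$. If not, then $s$ is non-central, of
order prime to $\ell$. This excludes types $B$, $C$ and $D$, where $2$ is the
only bad prime and $m=2$. So $\bG$ has an exceptional component, and
Lemma~\ref{lem:span} gives $f=0$, a contradiction.

Let $x\in\bG^F$ have non-central $\ell$-part $x_\ell$. As $\ell$ is good,
$C_\bG^\circ(x_\ell)$ is a proper Levi subgroup \cite[Prop.~13.16]{CE04}. It
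contains $x$ and $C_\bG^\circ(x_{\rm ss})$, so $\vhi(x)=0$ by
\eqref{eq:curtis}. The same argument applies to $f$ on $\bC^F$. By
\eqref{eq:eigen},
$$\sigma_\bG(\vhi)=\vhi/|Z(\bG)^F|_\ell,\qquad \sigma_\bC(f)=f/|Z(\bC)^F|_\ell.$$
The two scalars agree, because $Z(\bC)=\langle s\rangle Z(\bG^*)$ and
$|Z(\bG^*)^F|=|Z(\bG)^F|$.
\end{proof}

\begin{cor}   \label{cor:good}
 Theorem~$\ref{thm:main}$ holds if $r$ is isolated and not special,
 $t\in Z(\bG^*)$, and $\ell$ is good for $\bH$.
\end{cor}

\begin{proof}
By (J2) we may assume $t=1$. As $Z(\bC)/Z^\circ(\bC)$ is generated by the image
of $s$, (B5) shows that a unipotent block $b$ of $\bC^F$ contains a unipotent
character $\psi$ of height zero. For every unipotent character $\eta$ in $b$,
Proposition~\ref{prop:good} and (B1) give
$$\big\langle d^1\Psi_s^\bG(\eta),\Psi_s^\bG(\psi)\big\rangle
  =\langle d^1\eta,\psi\rangle\ne0.$$
So $\Psi_s^\bG(\eta)$ lies in the block of $\Psi_s^\bG(\psi)$.
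\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two centralisers in type $E_8$}   \label{sec:E8}

In this section $r$ is special and $\Psi=\Psi_r^\bG$. Write
$\bH=\bH_1\bH_2Z(\bG^*)$, where $\bH_1$ has type $E_{9-n}$ and $\bH_2^F$ has
type $A_{n-1}(Q)$. Here $n=2$ and $Q=q$, or $n=3$ and $Q=\pm q$. Let
$\rho_1,\dots,\rho_n$ be the unipotent characters of $\bH_2^F$, with signs
chosen so that their degrees are $1,Q$, respectively $1,Q^2+Q,Q^3$. The maximal
tori $\bT_w$ of $\bH_2$ are indexed by the classes of the symmetric group on $n$
letters. Let $c$ be an $n$-cycle and, for $n=3$, let $\tau$ be a transposition.
The characters $R_w=R_{\bT_w}^{\bH_2}(1)$ are
\begin{align*}
 n=2:&\quad R_1=\rho_1+\rho_2,\quad R_c=\rho_1-\rho_2;\\
 n=3:&\quad R_1=\rho_1+2\rho_2+\rho_3,\quad R_\tau=\rho_1-\rho_3,\quad
   R_c=\rho_1-\rho_2+\rho_3.
\end{align*}

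For a proper Levi subgroup $\bK<\bH_2$, the group $\bN_\bK^*=\bH_1\bK Z(\bG^*)$
is a Levi subgroup of $\bG^*$, of type $E_7$, $E_6A_1$ or $E_6$, with $r$ in its
centre. For $\eta\in\cE(\bH_1^F,1)$ and a unipotent function $\la$ on $\bK^F$
put
$$\Theta(\eta,\bK,\la)=R_{\bN_\bK}^\bG\big(\Psi_r^{\bN_\bK}(\eta\otimes\la)\big),
  \qquad \Theta_w(\eta)=\Theta(\eta,\bT_w,1).$$

\subsection{Normalising the Jordan decomposition}

\begin{lem}   \label{lem:normal}
 After composing $\Psi$ with a permutation of $\cE(\bH^F,1)$ that preserves
 uniform projections, we have
 $$\Theta_w(\eta)=\Psi(\eta\otimes R_w)\quad(w\ne c),\qquad
   \Theta_c(\eta)=\Psi(\eta^*\otimes R_c),$$
 where $\eta\mapsto\eta^*$ is a permutation of $\cE(\bH_1^F,1)$ preserving
 uniform projections.
\end{lem}

\begin{proof}
We first compare the functions $\Theta(\eta,\bK,\la)$ with the functions
$\Psi(\eta\otimes R_\bK^{\bH_2}(\la))$. By (J1) they have the same uniform
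projections. They also have the same mutual scalar products. To see this, expand
such a product by the Mackey formula for $\bG$. Its terms correspond to double
cosets in the Weyl group. The term of $g$ pairs functions in the Lusztig series
of $r$ and of $\tw{g}r$, in a Levi subgroup in whose dual both elements are
central. So it vanishes unless $g$ centralises $r$. By (J2) and (J4), the
remaining terms are those of the Mackey formula for $\bH$.

Let $\bL=\bT_1$ if $n=2$, and let $\bL<\bH_2$ be a Levi subgroup with
$\bL^F\cong\GL_2(Q)$ if $n=3$. With suitable signs, its unipotent characters
$\la_i$ ($1\le i<n$) satisfy $R_\bL^{\bH_2}(\la_i)=\rho_i+\rho_{i+1}$. Write
$$\Theta(\eta,\bL,\la_i)=\Psi\Big(\sum_j\xi_j\otimes\rho_j\Big)$$
with virtual characters $\xi_j$. As the $\rho_j$ are uniform, $\xi_i$ and
$\xi_{i+1}$ have the same uniform projection as $\eta$, and so have positive
degree. The norm is $2$, so these two are irreducible and any other $\xi_j$ is
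zero. By orthogonality for distinct $\eta$, each of $\xi_i$ and $\xi_{i+1}$ runs
through $\cE(\bH_1^F,1)$ as $\eta$ does. For $n=3$, the functions
$\Theta(\eta,\bL,\la_1)$ and $\Theta(\eta,\bL,\la_2)$ have scalar product $1$,
so they have the same $\xi_2$. We may therefore relabel so that
$$\Theta(\eta,\bL,\la_i)=\Psi(\eta\otimes(\rho_i+\rho_{i+1}))
  \qquad\text{for all }\eta\text{ and }i.$$
This gives the claim for $w\ne c$ by transitivity, since then $\bT_w$ is
conjugate into $\bL$.

In the same way $\Theta_c(\eta)=\Psi(\sum_j(-1)^{j-1}\xi_j\otimes\rho_j)$, with
irreducible $\xi_j$ having the uniform projection of $\eta$. This function is
orthogonal to all $\Theta(\eta',\bL,\la_i)$, so all $\xi_j$ equal one character
$\eta^*$. By orthogonality again, $\eta\mapsto\eta^*$ is injective.
\end{proof}

The formula for $w=1$ determines $\Psi$, independently of $\ell$, and
(J1)--(J4) remain valid. This is the normalisation meant in
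Theorem~\ref{thm:main}.

\subsection{Theorem~\ref{thm:main} for special elements}

\begin{prop}   \label{prop:special}
 Theorem~$\ref{thm:main}$ holds if $r$ is special.
\end{prop}

\begin{proof}
Fix a block $B$ of $\bG^F$. Let $x_j=x_j(\eta)$ be $1$ if
$\Psi(\eta\otimes\rho_j)$ lies in $B$, and $0$ otherwise. Let $\eta,\eta'$ lie
in one block of $\bH_1^F$ and put $\delta_j=x_j(\eta)-x_j(\eta')\in\{0,\pm1\}$.
By (B3) we must show that $x_j$ depends only on the block of $\rho_j$, and that
all $\delta_j$ vanish.

Put $a_w=w_B(\Psi(\eta\otimes R_w))$. By Lemmas~\ref{lem:ratio}
and~\ref{lem:normal}, all $a_w$ lie in $\ZZ_{(\ell)}$. By (J2), (J4) and (B3),
the correspondents of $\eta$ and $\eta'$ lie in one block of $\bN_{\bT_w}^F$. So
for $w\ne c$, the residue of $a_w$ is unchanged when $\eta$ is replaced by
$\eta'$. All congruences below are modulo $\ell$.

Let $n=2$. By the degree formula in (J1),
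$$a_1=\frac{x_1+Qx_2}{1+Q},\qquad a_c=\frac{x_1-Qx_2}{1-Q}.$$
If $\ell\mid Q^2-1$, integrality forces $x_1=x_2$. Then $a_1=x_1$, so
$\delta_1=\delta_2=0$. Otherwise each $\rho_j$ is alone in its block, and
$\delta_1+Q\delta_2\equiv0$ forces $\delta_1=\delta_2=0$, as $Q\not\equiv0,\pm1$.

Let $n=3$. Now
\begin{gather*}
 a_1=\frac{x_1+2Q(Q+1)x_2+Q^3x_3}{(Q+1)(Q^2+Q+1)},\qquad
 a_\tau=\frac{x_1-Q^3x_3}{1-Q^3},\\
 a_c=\frac{x_1-Q(Q+1)x_2+Q^3x_3}{(Q+1)(Q-1)^2}.
\end{gather*}
First suppose that $\ell$ divides $(Q+1)(Q^3-1)$. Integrality of $a_1$ or
$a_\tau$ gives $x_1=x_3$, and then
$$a_\tau=x_1,\qquad a_1=x_1+\frac{2Q(x_2-x_1)}{Q^2+Q+1},\qquad
  a_c=x_1+\frac{Q(x_1-x_2)}{(Q-1)^2}.$$
Thus $\delta_1=\delta_3=0$. If $\ell\mid Q^3-1$, integrality also gives
$x_2=x_1$, since $Q^2+Q+1$ is odd, and hence $\delta_2=0$. If
$\ell\nmid Q^3-1$, then $\rho_2$ has defect zero and $\ell$ is odd, and $a_1$
shows that $\delta_2=0$.

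Now suppose that $\ell$ does not divide $(Q+1)(Q^3-1)$. Then $\ell$ is odd and
all $\rho_j$ have defect zero. From $a_\tau$ and $a_1$ we obtain
$$\delta_1\equiv Q^3\delta_3,\qquad \delta_1\equiv-Q(Q+1)\delta_2.$$
If some $\delta_j$ is non-zero, then all are $\pm1$. This forces $Q^3\equiv-1$,
so $Q^2\equiv Q-1$, and
$$1\equiv(Q^2+Q)^2\equiv(2Q-1)^2\equiv-3,$$
which is impossible for odd $\ell$.
\end{proof}

\begin{rem}   \label{rem:twins}
Lemma~\ref{lem:normal} only decides between characters of $\bH_1^F$ with equal
uniform projection. By \cite[\S6]{DM90} these form the pairs
$$E_6[\theta^{\pm1}],\quad \tw2E_6[\theta^{\pm1}],\quad E_7[\pm\xi],\quad
  (E_6[\theta^{\pm1}],1),\quad (E_6[\theta^{\pm1}],\epsilon),\quad
  \{\phi_{512,11},\phi_{512,12}\}.$$
The first three pairs are cuspidal, and there our choice is the one prescribed
by \cite[Thm~7.1(v)]{DM90}. For the next two, $\bN_{\bT_1}$ is a split Levi
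subgroup, and our choice is the one that respects Harish-Chandra series.

Suppose the labels of the last pair are left open. Its two members lie in one
block of $\bH_1^F$ unless they have defect zero (see the tables in
\cite{BMM,En00}). So interchanging the images of $\phi_{512,11}\otimes\rho_j$
and $\phi_{512,12}\otimes\rho_j$ can affect Theorem~\ref{thm:main} only if they
have defect zero while $\rho_1,\rho_2$ lie in one block. This means that $\ell$
is odd and divides $q+1$. The four images then lie in the union of the two
blocks containing $\Theta_c(\phi_{512,11})$ and $\Theta_c(\phi_{512,12})$, which
is a $t$-twin block in the sense of \cite[\S4.2]{KM23}. Thus
\cite[Thm~1]{KM23} follows whichever labels are chosen for this pair.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The distribution into blocks}   \label{sec:blocks}

\subsection{Proof of Theorem~\ref{thm:main}}

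\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
By Corollary~\ref{cor:levi} and induction on $\dim\bG$ we may assume that $r=st$
is isolated. By Proposition~\ref{prop:special} we may assume that it is not
special.

First suppose that all components of $\bH$ are classical. If $\ell=2$, or if
$\ell$ divides the order of $r$ modulo $Z(\bG^*)$, then the principal block is
the only unipotent block of $\bH^F$, by (B3), (B4) and Lemma~\ref{lem:l|m}. So
Proposition~\ref{prop:principal} applies. Otherwise $t$ is central and $\ell$ is
good for $\bH$, and Corollary~\ref{cor:good} applies.

In the remaining cases $r$ is central, so by (J2) we may take $r=1$. If $\bG$ is
simply laced, the claim follows from (J4) and (B3). Otherwise $\bG$ is the
direct product of a torus and a simple group of type $G_2$ or $F_4$, and we may
ignore the torus. For $\ell\ge5$ use Corollary~\ref{cor:good}. For $\ell\le3$,
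note that $\Psi_1^\bG$ preserves defects. By Proposition~\ref{prop:principal}
and (B1), it matches the unipotent characters in the two principal blocks. By
(B6), the other unipotent characters of $\bG^F$ of positive defect all lie in
one block, and the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:HC}$]
A unipotent $e$-Harish-Chandra series lies in one block \cite{CE94,En00}. Apply
Theorem~\ref{thm:main} to the $\ell'$-part and the $\ell$-part of $r$.
\end{proof}

\subsection{The map $\bJ_t^\bG$}
If $t$ is central, then by (J2) the block $\bJ_t^\bG(b)$ is the one containing
the correspondents of $b$ in $\cE(\bG^F,s)$. We now show how to find characters
of $\cE(\bG^F,s)$ in $\bJ_t^\bG(b)$ for non-central $t$.

By \cite{CE94} and \cite[Thm~A]{En00}, every unipotent block $b$ of $\bH^F$
contains all constituents of some $R_\bL^\bH(\la)$, where $\bL$ is a Levi
subgroup and $\la\in\cE(\bL^F,1)$ has \emph{central defect}, that is,
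$\la(1)_\ell=|\bL^F:Z(\bL)^F|_\ell$. One may take the $e$-cuspidal pair
labelling $b$. If $r$ is special and $t$ is non-central, then $\bH_2^F$ has only
one unipotent block by Lemma~\ref{lem:l|m}, so we can choose
$\bL\le\bN_{\bT_1}^*$.

\begin{prop}   \label{prop:map}
 Let $b$ and $(\bL,\la)$ be as above, with $\bL\le\bN_{\bT_1}^*$ if $r$ is
 special, and put $\bN^*=C_{\bG^*}(Z^\circ(\bL))$. Then $C_{\bN^*}(s)=\bL$, and
 $\bJ_t^\bG(b)$ contains all constituents of $\RNG(\Psi_s^\bN(\la))$.
\end{prop}

\begin{proof}
The element $r$ is isolated in $\bN^*$, with centraliser $\bL$. Having central
defect, $\la$ is the only unipotent character in its block. By
Lemma~\ref{lem:l|m} and (B3), $\ell$ does not divide the order of $r$ modulo
$Z(\bN^*)$. So $t\in Z(\bN^*)$ and $C_{\bN^*}(s)=\bL$.

Put $\mu=\Psi_s^\bN(\la)$. By (J2) and Theorem~\ref{thm:commute}, together with
Lemma~\ref{lem:normal} if $r$ is special,
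$$\RNG(\hat t\mu)=\Psi_r^\bG(R_\bL^\bH(\la)).$$
This lies in $\bJ_t^\bG(b)$, and hence so does $d^1\RNG(\hat t\mu)=d^1\RNG(\mu)$.
Since $Z(\bL)=\langle s\rangle Z(\bN^*)$, (J1) shows that $\pm\mu$ has central
defect. So $\mu$ vanishes on elements with non-central $\ell$-part, and
\eqref{eq:eigen} gives
$$\RNG(\mu)=|Z(\bN)^F|_\ell\;\sigma_\bG(\RNG(\mu)).$$
The right hand side is a multiple of the part of $d^1\RNG(\mu)$ in
$\cE(\bG^F,s)$, so it lies in $\bJ_t^\bG(b)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Bo05}
{\sc C. Bonnaf\'e}, Quasi-isolated elements in reductive groups.
\emph{Comm. Algebra \bf33} (2005), 2315--2337.

\bibitem{BM11}
{\sc C. Bonnaf\'e and J. Michel}, Computational proof of the Mackey formula for
$q>2$. \emph{J. Algebra \bf327} (2011), 506--526.

\bibitem{Br90}
{\sc M. Brou\'e}, Isom\'etries de caract\`eres et \'equivalences de Morita ou
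d\'eriv\'ees. \emph{Publ. Math. IH\'ES \bf71} (1990), 45--63.

\bibitem{BMM}
{\sc M. Brou\'e, G. Malle and J. Michel}, Generic blocks of finite reductive
groups. \emph{Ast\'erisque \bf212} (1993), 7--92.

\bibitem{BM89}
{\sc M. Brou\'e and J. Michel}, Blocs et s\'eries de Lusztig dans un groupe
r\'eductif fini. \emph{J. reine angew. Math. \bf395} (1989), 56--67.

\bibitem{CE94}
{\sc M. Cabanes and M. Enguehard}, On unipotent blocks and their ordinary
characters. \emph{Invent. Math. \bf117} (1994), 149--164.

\bibitem{CE99}
{\sc M. Cabanes and M. Enguehard}, On blocks of finite reductive groups and
twisted induction. \emph{Adv. Math. \bf145} (1999), 189--229.

\bibitem{CE04}
{\sc M. Cabanes and M. Enguehard}, \emph{Representation Theory of Finite
Reductive Groups}. Cambridge University Press, 2004.

\bibitem{Co26}
{\sc S. Cotner}, Base change and the Mackey formula in Deligne--Lusztig theory.
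Preprint, 2026, arXiv:2609.22331.

\bibitem{DM90}
{\sc F. Digne and J. Michel}, On Lusztig's parametrization of characters of
finite groups of Lie type. \emph{Ast\'erisque \bf181--182} (1990), 113--156.

\bibitem{DM20}
{\sc F. Digne and J. Michel}, \emph{Representations of Finite Groups of Lie
Type}. Second edition, Cambridge University Press, 2020.

\bibitem{En00}
{\sc M. Enguehard}, Sur les $l$-blocs unipotents des groupes r\'eductifs finis
quand $l$ est mauvais. \emph{J. Algebra \bf230} (2000), 334--377.

\bibitem{En13}
{\sc M. Enguehard}, Towards a Jordan decomposition of blocks of finite reductive
groups. Preprint, 2013, arXiv:1312.0106.

\bibitem{FS82}
{\sc P. Fong and B. Srinivasan}, The blocks of finite general linear and unitary
groups. \emph{Invent. Math. \bf69} (1982), 109--153.

\bibitem{FS89}
{\sc P. Fong and B. Srinivasan}, The blocks of finite classical groups.
\emph{J. reine angew. Math. \bf396} (1989), 122--191.

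\bibitem{Ge93}
{\sc M. Geck}, Basic sets of Brauer characters of finite groups of Lie type II.
\emph{J. London Math. Soc. \bf47} (1993), 255--268.

\bibitem{GM20}
{\sc M. Geck and G. Malle}, \emph{The Character Theory of Finite Groups of Lie
Type: A Guided Tour}. Cambridge University Press, 2020.

\bibitem{Hi90}
{\sc G. Hiss}, \emph{Zerlegungszahlen endlicher Gruppen vom Lie-Typ in
nicht-definierender Charakteristik}. Habilitationsschrift, RWTH Aachen, 1990.

\bibitem{KM13}
{\sc R. Kessar and G. Malle}, Quasi-isolated blocks and Brauer's height zero
conjecture. \emph{Ann. of Math. \bf178} (2013), 321--384.

\bibitem{KM15}
{\sc R. Kessar and G. Malle}, Lusztig induction and $\ell$-blocks of finite
reductive groups. \emph{Pacific J. Math. \bf279} (2015), 269--298.

\bibitem{KM23}
{\sc R. Kessar and G. Malle}, Jordan correspondence and block distribution of
characters. 2023, arXiv:2311.13510.

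\bibitem{Na98}
{\sc G. Navarro}, \emph{Characters and Blocks of Finite Groups}. Cambridge
University Press, 1998.

\bibitem{Ta18}
{\sc J. Taylor}, On the Mackey formula for connected centre groups.
\emph{J. Group Theory \bf21} (2018), 439--448.

\end{thebibliography}

\end{document}
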